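# Growth and spectral bounds for nearly positive semigroups on commutative and noncommutative $L^p$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the growth bound of a $C_0$-semigroup $T$ on $L^p$ equals its spectral bound whenever $T(t)$ differs by $o(\|T(t)\|)$ from an eventually positive family of operators. Individual eventual positivity suffices on commutative spaces, and uniform eventual positivity suffices over arbitrary von Neumann algebras. If the relative error is exponentially small, the result extends to finite direct sums with different exponents. We also construct three counterexamples. The equality fails for weakly eventually positive semigroups on $L^p(0,1)$ with $1<p<\infty$, $p\ne2$; for individually eventually positive semigroups on noncommutative $L^p$ with $1<p<2$; and for positive semigroups on $\ell^r(L^p)$ with $r\ne p$.

## 1. Introduction

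Let $T$ be a $C_0$-semigroup with generator $A$, growth bound $\omega_0(T)$ and spectral bound $s(A)$. Always $s(A)\le\omega_0(T)$.

A family $(P(t))_{t\ge0}$ of bounded operators on an ordered complex Banach space is called

* *uniformly eventually positive* if $P(t)\ge0$ for all large $t$;
* *individually eventually positive* if, for each $f\ge0$, $P(t)f\ge0$ for all large $t$;
* *weakly eventually positive* if, for each $f\ge0$ and each positive functional $g$, $\langle P(t)f,g\rangle\ge0$ for all large $t$.

### Known results

On $L^p(\mu)$, the equality $s(A)=\omega_0(T)$ was proved

* for positive semigroups by Weis [15, 16] (see also Montgomery-Smith [10]);
* for uniformly eventually positive semigroups by Vogt [13];
* for individually eventually positive semigroups by Arnold [2], answering Vogt's question. The cases $p=1,2$ are due to Daners, Glück and Kennedy [4].

Coine, Laforge and Ricard [3, Theorem 3.11] proved the equality for positive semigroups on $L^p(M)$, where $M$ is a semifinite von Neumann algebra. For positive semigroups on $C^*$-algebras and on preduals of von Neumann algebras, see Groh [7]. To my knowledge, [2] and [3] are the strongest previous results for general $p$.

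### New results

Throughout, $L^p(M)$ is the Haagerup $L^p$-space of an arbitrary von Neumann algebra $M$ (see [11]). Commutative algebras give the spaces $L^p(\mu)$. Let
$$E=E_1\oplus\dots\oplus E_m,\qquad E_j=L^{p_j}(M_j),\qquad 1\le p_j<\infty,$$
with the componentwise order and the sum norm. Operators on $E$ need not preserve the summands.

Call a family $(P(t))_{t\ge0}$ in $\mathcal L(E)$ **admissible** if either

* it is uniformly eventually positive, or
* all $M_j$ are commutative and it is individually eventually positive.

No semigroup law or measurability is required of $P$.

**Theorem A.** *Let $T$ be a $C_0$-semigroup on $E$ with $\omega_0(T)>-\infty$, let $P$ be admissible, and put*
$$\varepsilon(t)=\frac{\|T(t)-P(t)\|}{\|T(t)\|}.$$
*Assume one of the following as $t\to\infty$:*

*(a) $m=1$ and $\varepsilon(t)\to0$;*

*(b) $m$ is arbitrary and $\varepsilon(t)=O(e^{-\delta t})$ for some $\delta>0$.*

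*Then $\omega_0(T)\in\sigma(A)$. In particular, $s(A)=\omega_0(T)$.*

**Corollary B.** *Every admissible $C_0$-semigroup on $E$ satisfies $s(A)=\omega_0(T)$. Moreover, every $C_0$-semigroup on $E$ satisfies*
$$\omega_0(T)=\max\Big\{s(A),\ \limsup_{t\to\infty}\frac1t\log\operatorname{dist}\big(T(t),\mathcal L(E)_+\big)\Big\}.$$

The special case $m=1$, $P=T$ contains the theorems of Weis, Vogt, Arnold, and Coine–Laforge–Ricard quoted above. Theorem A goes further in three directions:

1. Positivity is needed only up to an error $o(\|T(t)\|)$, with no rate. This is new already on $L^p(0,1)$.
2. Uniformly eventually positive semigroups are covered over all von Neumann algebras, including those of type III.
3. Coupled systems on spaces such as $L^p\oplus L^q$ are covered.

The next two theorems show that the main restrictions in Theorem A cannot be removed.

**Theorem C.** *In each of the following cases there is a $C_0$-group $T$ with $s(A)=0$ and $\omega_0(T)=1$ that satisfies the stated inequality for all $t\ge0$.*

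*(i) On $L^p(0,1)$, for $1<p<\infty$, $p\ne2$:*
$$\langle T(t)f,g\rangle\ \ge\ \int f\int g-e^{-t}\|f\|_p\|g\|_{p'}\qquad(f,g\ge0).$$
*In particular, $T$ is weakly eventually positive.*

*(ii) On $L^p(N,\tau)$, for $1<p<2$, where $N$ is the von Neumann algebra of the free group $\mathbb F_\infty$:*
$$T(t)f\ \ge\ \big(\tau(f)-e^{-t}\|f\|_p\big)1\qquad(f\ge0).$$
*In particular, $T$ is individually eventually positive.*

Part (ii) shows that the obvious common generalisation of [2] and [3] is false. Part (i) gives $\|(T(t)f)^-\|_p\le e^{-t}\|f\|_p$ for $f\ge0$. Hence the distance from $T(t)$ to the positive operators in Corollary B cannot be replaced by $\sup\{\operatorname{dist}(T(t)f,E_+):f\ge0,\ \|f\|\le1\}$.

Together with Proposition 5 below, part (i) settles the weak case: for $1\le p<\infty$, weak eventual positivity on $L^p(0,1)$ implies $s(A)=\omega_0(T)$ if and only if $p\in\{1,2\}$.

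**Theorem D.** *If $p,r\in(1,\infty)$ and $p\ne r$, there is a positive $C_0$-semigroup on $\ell^r(L^p(0,1))$ with $s(A)\le0$ and $\omega_0(T)=1$.*

Thus finite direct sums cannot be replaced by infinite ones. I do not know whether an example as in Theorem C(ii) exists for $p>2$, or whether $\varepsilon(t)\to0$ suffices in Theorem A when $m>1$.

## 2. Two lemmas

We use the following standard facts (see [11]).

The space $L^p(M)$ consists of the measurable operators $x$ affiliated with the semifinite crossed product $\mathcal R=M\rtimes\mathbb R$ that satisfy $\theta_s(x)=e^{-s/p}x$, where $\theta$ is the dual action. The fixed-point algebra of $\theta$ is $M=L^\infty(M)$. The dual of $L^p(M)$ is $L^{p'}(M)$ under the bilinear pairing $\langle x,y\rangle=\operatorname{tr}(xy)$, which is nonnegative on positive elements. Every $x$ can be written as $x_1-x_2+i(x_3-x_4)$ with $x_k\ge0$ and $\|x_k\|\le\|x\|$.

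For $0<\sigma<1$, the map $a\mapsto a^\sigma$ is monotone and concave on positive measurable operators. If $x^*x\le y^*y$, there is a unique contraction $u\in\mathcal R$ with $x=uy$ that vanishes on the orthogonal complement of the range of $y$.

The first lemma is a version of Lieb's concavity theorem [9] for positive maps. Related interpolation arguments appear in [3].

**Lemma 1.** *Let $1<r\le p<\infty$, and let $P:L^p(M)\to L^r(N)$ be bounded and positive. For $x_1,\dots,x_n\in L^p(M)_+$ and $y_1,\dots,y_n\in L^{r'}(N)_+$, put $F=(\sum x_i^r)^{1/r}$ and $G=(\sum y_i^{r'})^{1/r'}$. Then*
$$\sum_i\langle Px_i,y_i\rangle\le2\langle PF,G\rangle .$$

*Proof.* Put $a_i=x_i^r$ and $a=\sum a_i$. For $0<\sigma=\operatorname{Re}z<1$ we have $a_i^\sigma\le a^\sigma$ and $\sum a_i^\sigma\le n^{1-\sigma}a^\sigma$. Hence there are unique contractions $u_i(z)\in\mathcal R$, vanishing on $\ker a$, with $a_i^{z/2}=u_i(z)a^{z/2}$, and they satisfy
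$$\sum_i u_i(z)^*u_i(z)\le n^{1-\operatorname{Re}z}.\tag{1}$$
The dual action multiplies $a_i$ and $a$ by the same scalar. By uniqueness it fixes $u_i(z)$, so $u_i(z)\in M$.

Let $e_k=1_{[1/k,k]}(a)$ and $e_k'=1_{[0,k]}(a_i)$. The functions
$$e_k'u_i(z)e_k=(e_k'a_i^{z/2})(a^{-z/2}e_k)$$
are holomorphic on the open strip and bounded by $1$. They converge pointwise to $u_i(z)$ in the weak operator topology. Therefore $u_i$ is holomorphic.

Construct $v_i(z)\in N$ in the same way from the operators $y_i^{r'}$. Then $u_i(1/r)F^{1/2}=x_i^{1/2}$ and $v_i(1/r')G^{1/2}=y_i^{1/2}$.

The bounded bilinear form
$$B(c,d)=\langle P(F^{1/2}cF^{1/2}),\,G^{1/2}dG^{1/2}\rangle\qquad(c\in M,\ d\in N)$$
is nonnegative on positive pairs. So $|B(c,d)|\le\|c\|B(1,d)$ for $d\ge0$. The polarisation identity $w^*v=\frac14\sum_{k=0}^3 \mathrm i^k|v+\mathrm i^kw|^2$ now gives
$$|B(c,w^*v)|\le\|c\|\,B(1,v^*v+w^*w).\tag{2}$$
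The same holds with the two variables interchanged.

Consider the holomorphic function
$$\Phi(z)=\sum_iB\big(u_i(\bar z)^*u_i(z),\ v_i(1-\bar z)^*v_i(1-z)\big).$$
By (1) and (2),
$$|\Phi(z)|\le2\,n^{\min(\operatorname{Re}z,\,1-\operatorname{Re}z)}B(1,1).$$
Apply the three lines theorem on $\eta\le\operatorname{Re}z\le1-\eta$ and let $\eta\to0$. This gives $|\Phi(1/r)|\le2B(1,1)$, which is the claim. ∎

Arnold [2] handles individual eventual positivity by a uniformisation principle that yields a domination estimate. We need a domination that is uniform over the whole cone.

**Lemma 2.** *If $P$ is admissible, there are $t_0\ge0$, $f_0\in E_+$ and bounded positive operators $\widehat P(t)$ such that*
$$\pm P(t)f\le\widehat P(t)f\le P(t)\big(f+\|f\|f_0\big)\qquad(t\ge t_0,\ f\in E_+).$$

*Proof.* In the uniform case take $\widehat P=P$ and $f_0=0$.

Otherwise $E$ is a Dedekind complete Banach lattice, and $E_+$ is the union of the closed cones
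$$C_n=\{f\ge0:P(t)f\ge0\text{ for all }t\ge n\}.$$
By Baire's theorem and scaling, there are $n$ and $f_1\ge0$ such that $f_1+h\in C_n$ whenever $h\ge0$ and $\|h\|\le1$.

Let $t\ge t_0:=n$. Then $P(t)$ is real, and $-P(t)h\le\|f\|P(t)f_1$ for $0\le h\le f$. By the Riesz–Kantorovich theorem,
$$P(t)^-f=\sup_{0\le h\le f}\big(-P(t)h\big)$$
extends to a positive linear, hence bounded, operator. It satisfies $P(t)^-\ge-P(t)$ and $P(t)^-f\le\|f\|P(t)f_1$ for $f\ge0$. Take $\widehat P(t)=P(t)+2P(t)^-$ and $f_0=2f_1$. ∎

## 3. Proof of Theorem A

Let $T$ be any $C_0$-semigroup on $E$, let $P$ be admissible, and take $t_0,f_0$ from Lemma 2. For $\ell\ge1$ put
$$\mu(\ell)=\sup_{0\le s\le m\ell+1}\|T(s)\|,\qquad \rho(t,\ell)=\sup_{t\le u\le t+\ell}\|T(u)-P(u)\|.$$

We estimate a convolution operator, following the idea of Weis [16]. To handle different exponents, we use that they cannot increase strictly $m$ times in a row.

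**Proposition 3.** *Let $\kappa:\mathbb R\to[0,1]$ be a probability density supported in $[0,\ell]$, and let $V=\int\kappa(s)T(s)\,ds$ (a strong integral). For $t\ge t_0$,*
$$\|T(mt+m\ell+1)\|\le\Gamma(\ell)\,\|T(t)\|^{m-1}\big(\|T(t)V\|+\rho(t,\ell)\big),\tag{3}$$
*where $\Gamma(\ell)=C\mu(\ell)^m(m\ell+1)^{m+1}$ and $C$ does not depend on $t,\ell,\kappa$.*

*Proof.* Write $\Lambda=m\ell+1$, $\mu=\mu(\ell)$, $\rho=\rho(t,\ell)$ and $b=\|T(t)V\|+\rho$. We may assume $\rho<\infty$. Define
$$(Kf)(s)=\int\kappa(u-t)T(u)f(s-u)\,du .$$
Let $K_{ij}$ be the block of $K$ that maps $E_j$-valued functions to $E_i$-valued functions.

*Step 1. If $r:=p_i\le p_j$, then $K_{ij}:L^r(\mathbb R;E_j)\to L^r(\mathbb R;E_i)$ has norm at most $Cb$.*

Let $f:\mathbb R\to(E_j)_+$ and $g:\mathbb R\to(E_i^*)_+$ be simple functions, with supports of finite measure, such that $\|f\|_{L^r}\le1$ and $\|g\|_{L^{r'}}\le1$. Put
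$$F=\Big(\int f(s)^r\,ds\Big)^{1/r},\qquad G=\Big(\int g(s)^{r'}ds\Big)^{1/r'},$$
with $G=1$ if $r=1$. Then $\|G\|\le1$, and $\|F\|\le1$ by the triangle inequality in $L^{p_j/r}(M_j)$.

For $u\in[t,t+\ell]$ we have
$$\int\langle\widehat P(u)f(s-u),g(s)\rangle\,ds\le2\langle\widehat P(u)F,G\rangle.$$
For $r=1$ this follows from $g(s)\le1$. For $r>1$, partition the union of the supports of $f(\cdot-u)$ and $g$ into finitely many sets $I$ on which both are constant. Then apply Lemma 1 to their values, multiplied by $|I|^{1/r}$ and $|I|^{1/r'}$ respectively.

Put $\widetilde F=F+\|F\|f_0$. By Lemma 2,
$$\begin{aligned}
\Big|\int\langle T(u)f(s-u),g(s)\rangle\,ds\Big|
&\le\rho+2\langle P(u)\widetilde F,G\rangle\\
&\le(1+2\|\widetilde F\|)\rho+2\operatorname{Re}\langle T(u)\widetilde F,G\rangle .
\end{aligned}$$
The elements $\widetilde F$ and $G$ do not depend on $u$, and $\|\widetilde F\|\le1+\|f_0\|$. Integrating the outer inequality against $\kappa(u-t)\,du$ gives $|\int\langle K_{ij}f,g\rangle|\le Cb$.

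General simple functions split into four positive ones. Simple functions $f$ are dense and simple functions $g$ are norming, so Step 1 follows.

*Step 2. Estimates for all blocks.* Write $|f|_j=\|f\|_{L^{p_j}(\mathbb R;E_j)}$, and let $f$ be supported in an interval of length at most $\Lambda$. Since $\|\kappa\|_{p_i}\le1$, the inequalities of Young and Hölder give
$$|K_{ij}f|_i\le\mu\|T(t)\|\,\|f\|_{L^1}\le\mu\Lambda\|T(t)\|\,|f|_j\qquad\text{for all }i,j.\tag{4}$$
Step 1 and Hölder's inequality give
$$|K_{ij}f|_i\le Cb\Lambda\,|f|_j\qquad\text{if }p_i\le p_j.\tag{5}$$

*Step 3. Iteration.* Fix $x\in E$ and let $f=1_{[0,1]}T(\cdot)x$, with components $f_j$. By the semigroup law, $K^mf=\chi\,T(\cdot)x$, where $\chi=1_{[0,1]}*\kappa(\cdot-t)^{*m}$ is a probability density supported in $[mt,mt+\Lambda]$. Hence
$$\|T(mt+\Lambda)x\|\le\mu\int\chi(s)\|T(s)x\|\,ds=\mu\|K^mf\|_{L^1(\mathbb R;E)}.$$

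Expand $K^mf$ into the $m^{m+1}$ terms $K_{j_mj_{m-1}}\cdots K_{j_1j_0}f_{j_0}$. All intermediate functions are supported in intervals of length at most $\Lambda$. Since there are at most $m$ distinct exponents, $p_{j_0}<\dots<p_{j_m}$ is impossible. So in each term (5) applies to at least one factor. Using (4) for the other factors, and Hölder's inequality once more, we obtain
$$\|K^mf\|_{L^1}\le C\Lambda\,(\mu\Lambda\|T(t)\|)^{m-1}\,b\Lambda\,\|x\|.$$
This proves (3). ∎

*Proof of Theorem A.* Multiplying $T(t)$ and $P(t)$ by $e^{-\omega_0(T)t}$, we may assume $\omega_0(T)=0$. Then every $T(t)$ has spectral radius $1$. Moreover,
$$1\le\|T(t)\|=e^{o(t)},\qquad\Gamma(\ell)=e^{o(\ell)}.$$

Suppose that $0\notin\sigma(A)$. Fix $L>\max(1,4\|A^{-1}\|)$ and put
$$W=\frac1L\int_0^LT(s)\,ds=\frac1LA^{-1}(T(L)-I).$$
The two factors commute, so the spectral radius of $W$ is at most $2\|A^{-1}\|/L<\frac12$. Thus $\|W^k\|\le2^{-k}$ for large $k$.

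Apply Proposition 3 with $\kappa=(L^{-1}1_{[0,L]})^{*k}$, for which $\ell=kL$ and $V=W^k$. For large $k$ and all $t\ge t_0$,
$$\|T(mt+mkL+1)\|\le\Gamma(kL)\|T(t)\|^{m-1}\big(2^{-k}\|T(t)\|+\rho(t,kL)\big).\tag{6}$$

(a) Fix a large $k$ with $\Gamma(kL)2^{-k}\le\frac14$. We have
$$\rho(t,kL)\le\mu(kL)\,\|T(t)\|\sup_{u\ge t}\varepsilon(u).$$
So (6) gives $\|T(t+kL+1)\|\le\frac12\|T(t)\|$ for all large $t$. Iterating contradicts $\|T(t)\|\ge1$.

(b) Here $\|T(u)-P(u)\|=O(e^{-\delta u/2})$. Taking $t=k$ in (6) gives
$$1\le e^{o(k)}\big(2^{-k}+e^{-\delta k/2}\big),$$
which is false for large $k$. ∎

*Proof of Corollary B.* Let $\beta$ denote the limit superior. Both $s(A)$ and $\beta$ are at most $\omega_0(T)$, so we may assume $\omega_0(T)>-\infty$. The first assertion is Theorem A with $P=T$.

For the second, suppose $\beta<\beta'<\omega_0(T)$. Choose $P(t)\ge0$ with $\|T(t)-P(t)\|\le e^{\beta't}$ for large $t$. Since $\|T(t)\|\ge e^{\omega_0(T)t}$, Theorem A(b) gives $s(A)=\omega_0(T)$. ∎

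## 4. The counterexamples

All examples are bounded commuting perturbations of periodic groups.

**Lemma 4.** *Let $U$ be a bounded $C_0$-group with generator $D$, and let $S$ be a bounded operator commuting with $U$. Suppose that $\|S^dR(\lambda,D)\|^{1/d}\to0$ as $d\to\infty$ whenever $\operatorname{Re}\lambda>0$. Then the generator $D+S$ of $U(t)e^{tS}$ satisfies $s(D+S)\le0$.*

*Proof.* Let $R=R(\lambda,D)$. Since $(SR)^d=(S^dR)R^{d-1}$, the operator $SR$ is quasinilpotent. Hence $\lambda-D-S=(I-SR)(\lambda-D)$ is invertible. ∎

Let $U_0$ be the rotation group on $L^p(\mathbb T)$, where $\mathbb T=\mathbb R/\mathbb Z$, and let $D_0$ be its generator. For $\operatorname{Re}\lambda>0$,
$$R(\lambda,D_0)=(1-e^{-\lambda})^{-1}\int_0^1e^{-\lambda t}U_0(t)\,dt$$
is convolution with a bounded function. Therefore
$$\|R(\lambda,D_0)\varphi\|_\infty\le C_\lambda\|\varphi\|_p.\tag{7}$$

### Proof of Theorem D

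Like the classical example of Greiner, Voigt and Wolff [6], this one uses the interplay of two exponents. By duality we may assume $p<r$. Put $\alpha=1/p-1/r$ and $n_k=2^{k^2}$.

Let $X_k$ be $L^p(\mathbb T)$ with the norm
$$\|\varphi\|_{(k)}=\Big(\sum_I\|1_I\varphi\|_p^r\Big)^{1/r},$$
where $I$ runs over the $n_k$ dyadic arcs of length $1/n_k$. The $\ell^r$-sum $X$ of the spaces $X_k$, $k\ge1$, is lattice isometric to $\ell^r(L^p(0,1))$. We have
$$\|\varphi\|_{(k+1)}\le\|\varphi\|_{(k)},\qquad\|\varphi\|_p\le n_k^{\alpha}\|\varphi\|_{(k)},\qquad\|\varphi\|_{(k)}\le n_k^{-\alpha}\|\varphi\|_\infty.\tag{8}$$

Let $U$ act as $U_0$ on each $X_k$. A rotated dyadic arc is covered by two adjacent ones, so $U$ is a positive $C_0$-group with $\|U(t)\|\le2$.

The shift $S(\varphi_1,\varphi_2,\dots)=(0,\varphi_1,\varphi_2,\dots)$ is a positive contraction commuting with $U$. Testing on a function in $X_1$ supported in one dyadic arc of length $1/n_{d+1}$ shows that $\|S^d\|=1$. By positivity,
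$$t^d/d!\le\|e^{tS}\|\le e^t\qquad(t\ge0,\ d\in\mathbb N).$$
Taking $t=d$ and using Stirling's formula, we see that the positive semigroup $U(t)e^{tS}$ has growth bound $1$.

By (7) and (8),
$$\|S^dR(\lambda,D)\|\le C_\lambda\sup_k(n_k/n_{k+d})^\alpha\le C_\lambda2^{-\alpha d^2}.$$
Lemma 4 completes the proof. ∎

### Proof of Theorem C

Fix $1<p<2$ and put $q=p'$. We treat two cases together.

* In the *tensor case*, $(N,\tau)=L^\infty(\mathbb T^{\mathbb N})$ with its integral, and $\|\cdot\|_*$ is the $L^2$-norm.
* In the *free case*, $(N,\tau)$ is the tracial free product of countably many copies of $L^\infty(\mathbb T)$, that is, the von Neumann algebra of $\mathbb F_\infty$. Here $\|\cdot\|_*$ is the operator norm.

In both cases $\|\cdot\|_p\le\|\cdot\|_*$. The construction is modelled on totally skewed $p$-stable laws. Their $p$-th moment is infinite, but their negative tail is very light, and in the free case it has bounded support. No facts about stable laws are used below.

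Let $\pi_n$ be the embedding of the $n$-th copy of $L^\infty(\mathbb T)$. It extends isometrically to every $L^r$. Define the positive contraction $\mathbb E_n:L^p(N)\to L^p(\mathbb T)$ by $\int\psi\,\mathbb E_nh=\tau(\pi_n(\psi)h)$.

Let $U(t)$ be the trace-preserving automorphism with $U(t)\pi_n=\pi_nU_0(t)$ for all $n$. Then $U$ is a $C_0$-group of positive isometries on $L^p(N)$. Call its generator $D$.

Write $\varphi^\circ=\varphi-\int\varphi$. For finite sums we have
$$\Big\|\sum\pi_n\varphi_n^\circ\Big\|_2\le\Big(\sum\|\varphi_n\|_2^2\Big)^{1/2},\qquad
\Big\|\sum\pi_n\varphi_n^\circ\Big\|_p\le2\Big(\sum\|\varphi_n\|_p^p\Big)^{1/p}.\tag{9}$$
The first inequality follows from orthogonality. The second follows by interpolation with the trivial $L^1$ estimate.

For mean-zero $\psi_n$, Rosenthal's inequality ([12] in the tensor case, [8] in the free case) states that
$$\Big\|\sum\pi_n\psi_n\Big\|_q\le C_q\Big[\Big(\sum\|\psi_n\|_q^q\Big)^{1/q}+\Big(\sum\|\psi_n\|_2^2\Big)^{1/2}\Big].\tag{10}$$
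For bounded real mean-zero $\psi_n$ we also have
$$\Big\|\sum\pi_n\psi_n\Big\|_*\le\max_n\|\psi_n\|_\infty+2\Big(\sum\|\psi_n\|_2^2\Big)^{1/2}.\tag{11}$$
This is immediate in the tensor case. In the free case it is Voiculescu's inequality ([14], see also [8]).

**Step 1. A one-sided estimate.** *There is $\gamma\ge1$, depending only on $p$, such that for every finite $B\subset\mathbb N$ and every $\varphi\in L^p(\mathbb T)_+$,*
$$\sum_{n\in B}n^{-1/p}\pi_n\varphi^\circ\ge-w\quad\text{for some }w=w^*\text{ with }\|w\|_*\le\gamma\|\varphi\|_p.\tag{12}$$

Assume $\|\varphi\|_p=1$. Split $n^{-1/p}\varphi=\varphi_n+\varphi_n'$, where $\varphi_n=n^{-1/p}\varphi1_{\{\varphi^p\le n\}}$. Then $0\le\varphi_n\le1$ and $\varphi_n'\ge0$. For $y>0$,
$$\sum_{1\le n<y}n^{-1/p}\le qy^{1/q},\qquad\sum_{n\ge y}n^{-2/p}\le\frac2{2-p}\,y^{1-2/p}.$$
Taking $y=\varphi^p$ pointwise gives $\sum_n\int\varphi_n'\le q$ and $\sum_n\|\varphi_n\|_2^2\le2/(2-p)$.

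The left side of (12) is therefore at least $\sum_{n\in B}\pi_n\varphi_n^\circ-q1$. By (11), we may take $\gamma=q+1+2\sqrt{2/(2-p)}$.

**Step 2. The building blocks.** For disjoint finite intervals $B_1<B_2<\cdots$ of positive integers, put
$$L_k=\sum_{n\in B_k}\frac1n,\qquad a_n=\frac1{nL_k}\ \ (n\in B_k),\qquad c_k=\sum_{n\in B_k}a_n^{1/q},\qquad\eta_k=L_k^{1/2-1/p}.$$
Note that $\sum_{n\in B_k}a_n=1$. The harmonic series diverges and $p<2$. We can therefore choose the intervals successively so that $L_l\ge1$ and $\gamma c_k\eta_l\le2^{-l^2}$ for all $k<l$. Then
$$\gamma\sum_{k\ge1}c_k\eta_{k+d}\le2^{-d^2}\qquad(d\ge1).\tag{13}$$

Define $J_k:L^p(\mathbb T)\to L^p(N)$ and $Q_k:L^p(N)\to L^p(\mathbb T)$ by
$$J_k\varphi=\sum_{n\in B_k}a_n^{1/p}\pi_n\varphi^\circ,\qquad Q_k=\sum_{n\in B_k}a_n^{1/q}\,\mathbb E_n .$$
Both intertwine $U_0$ and $U$. The operator $Q_k$ is positive, and $\|Q_k\|\le c_k$. Furthermore,
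$$Q_kJ_l\varphi=\delta_{kl}\varphi^\circ,\qquad J_k1=0,\qquad\|J_k\varphi\|_2\le\eta_k\|\varphi\|_2.\tag{14}$$
The last estimate follows from (9) and $\sum_{B_k}a_n^{2/p}\le\max_{B_k}a_n^{2/p-1}\le\eta_k^2$.

For finitely many mean-zero functions $\chi_k$, (10) gives
$$\Big\|\sum_kQ_k^*\chi_k\Big\|_q\le C_q\Big[\Big(\sum_k\|\chi_k\|_q^q\Big)^{1/q}+\sum_kc_k\|\chi_k\|_2\Big].\tag{15}$$

**Step 3. A power bounded operator.** For $d\ge1$ consider
$$S_d=\sum_{k\ge1}J_{k+d}Q_k.$$
Let $g\in L^q(N)$. The functions $J_l^*g$ have mean zero. Dualising (9) and (14) gives
$$\Big(\sum_l\|J_l^*g\|_q^q\Big)^{1/q}\le2\|g\|_q,\qquad\|J_l^*g\|_2\le\eta_l\|g\|_q.$$
By (15) and (13), the partial sums of $S_d$ have norm at most $3C_q$.

If $h$ lies in the algebra generated by finitely many of the copies $\pi_n(L^\infty(\mathbb T))$, then $Q_kh$ is constant for large $k$, so the series for $S_dh$ terminates. Such $h$ are dense. Hence the series converges strongly and $\|S_d\|\le3C_q$.

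Put $S=S_1$. By (14), $S^d=S_d$. Also $S$ commutes with $U$, $S1=0$ and $\tau\circ S=0$.

**Step 4. Growth.** Step 3 gives $\|e^{tS}\|=O(e^t)$. For a lower bound, fix $K\in\mathbb N$. For $0<b<1$ put
$$\xi=1_{[0,b/2)}-1_{[b/2,b)},\qquad\varphi=b^{-1/p}\xi,\qquad\psi=b^{-1/q}\xi.$$
These functions have mean zero, and $\|\varphi\|_p=\|\psi\|_q=\int\varphi\psi=1$. Moreover $\|\psi\|_2\to0$ as $b\to0$.

Let $h=\sum_{k\le K}J_k\varphi$ and $g=\sum_{k\le K}Q_k^*\psi$. By (9) and (15), for small $b$,
$$\|h\|_p\le2K^{1/p},\qquad\|g\|_q\le2C_qK^{1/q}.$$
By (14), $\langle S^dh,g\rangle=\max(K-d,0)$ for all $d\ge0$. Hence, for $t\ge0$,
$$\|e^{tS}\|\ge\frac1{4C_q}\sum_{d<K}\frac{t^d}{d!}\Big(1-\frac dK\Big).$$
Letting $K\to\infty$ gives $\|e^{tS}\|\ge e^t/(4C_q)$.

**Step 5. Spectrum.** For $\operatorname{Re}\lambda>0$,
$$S^dR(\lambda,D)=\sum_kJ_{k+d}R(\lambda,D_0)Q_k.$$
By (7), (14) and (13), this operator has norm at most $C_\lambda2^{-d^2}$. Lemma 4 gives $s(D+S)\le0$.

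**Step 6. Lower bounds on positive orbits.** Let $f\ge0$. Apply (12) to $Q_kf\ge0$ and use $L_l^{-1/p}\le\eta_l$. This gives $J_{k+d}Q_kf\ge-w_{k,d}$ with self-adjoint $w_{k,d}$ and
$$\|w_{k,d}\|_*\le\gamma c_k\eta_{k+d}\|f\|_p.$$
Summing over $k$ and using (13), we get $S^df\ge-w_d$ with $\|w_d\|_*\le2^{-d}\|f\|_p$ for $d\ge1$. Consequently, for $t\ge0$,
$$e^{tS}f\ge-w(t),\qquad\|w(t)\|_*\le(e^{t/2}-1)\|f\|_p.\tag{16}$$

**Step 7. Conclusion.** Define
$$T(t)f=e^{-3t}U(4t)e^{4tS}f+(1-e^{-3t})\tau(f)1 .$$
The decomposition $L^p(N)=\mathbb C1\oplus\ker\tau$ is invariant under $U$ and $S$. On $\mathbb C1$, $T(t)$ is the identity. On $\ker\tau$, it equals $e^{-3t}U(4t)e^{4tS}$. Thus $T$ is a $C_0$-group.

By Step 5,
$$0\in\sigma(A)\subset\{0\}\cup\{\operatorname{Re}\lambda\le-3\},$$
so $s(A)=0$. By Step 4, $\omega_0(T)=1$.

For $f\ge0$ and $t\ge0$, (16) gives $T(t)f\ge\tau(f)1-v$, where
$$v=e^{-3t}\big(\tau(f)1+U(4t)w(4t)\big),\qquad\|v\|_*\le e^{-t}\|f\|_p.$$
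In the free case this proves (ii). In the tensor case it proves (i) for $1<p<2$, because $\mathbb T^{\mathbb N}$ and $(0,1)$ are isomorphic probability spaces. Passing to the adjoint group proves (i) for $2<p<\infty$. ∎

## 5. The exponents 1 and 2

The following complement to Theorem C uses standard arguments.

**Proposition 5.** *Let $p\in\{1,2\}$. Every weakly eventually positive $C_0$-semigroup on $L^p(M)$ satisfies $s(A)=\omega_0(T)$.*

*Proof.* By rescaling, it suffices to show that $s(A)<0$ implies $\omega_0(T)<0$.

For $f,g\ge0$, the function $\langle T(\cdot)f,g\rangle$ is eventually nonnegative, and its Laplace transform extends holomorphically to $\operatorname{Re}\lambda>s(A)$. By the Pringsheim–Landau theorem [1, Theorem 1.5.3], the abscissa of convergence of such a transform, if finite, is a singular point. Hence
$$\int_0^\infty|\langle T(t)f,g\rangle|\,dt<\infty.\tag{17}$$
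By linearity this holds for all $f$ and $g$. On a Hilbert space, (17) implies $\omega_0(T)<0$ by a theorem of Weiss [17]. This settles $p=2$.

Let $p=1$. Baire's theorem on $L^1(M)_+\times M_+$, followed by scaling, gives $f_0,g_0\ge0$ and $t_0$ such that
$$\langle T(t)(f_0+f),g_0+g\rangle\ge0$$
for all $t\ge t_0$ and all $f,g\ge0$ of norm at most $1$. For such $t$ and $f$, the element $h=T(t)(f_0+f)$ is self-adjoint. Taking for $g$ the support projection of $h^-$ gives $\|h^-\|_1\le\langle h,g_0\rangle$. Therefore
$$\|h\|_1=\langle h,1\rangle+2\|h^-\|_1\le\langle h,1+2g_0\rangle .$$
By (17), the orbit of $f_0+f$ is integrable in norm. These vectors span $L^1(M)$, so all orbits are integrable in norm. The Datko–Pazy theorem [5, Theorem V.1.8] now gives $\omega_0(T)<0$. ∎
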